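# Sun's value-set theorems by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z.-W. Sun proved sharp lower bounds for the number of values of $a_1x_1^k+\cdots+a_nx_n^k+g$, where $\deg g<k$, on a product of finite subsets of a field, with or without the condition that the $x_i$ be distinct. We prove both bounds in full generality by one short induction. It uses only division with remainder, the binomial theorem, and the fact that a nonzero polynomial in one variable has no more roots than its degree.

## 1. Introduction

Let $F$ be a field. Let $p(F)$ be its characteristic if this is positive, and let $p(F)=\infty$ otherwise. Throughout, $A_1,\dots,A_n$ are finite nonempty subsets of $F$, and

$$f=a_1x_1^k+\cdots+a_nx_n^k+g\in F[x_1,\dots,x_n],$$

where $k\ge1$, all $a_i\neq0$, and $\deg g<k$.

**Theorem A** (Sun [12, Theorem 1.1]). *The number of values of $f$ on $A_1\times\cdots\times A_n$ is at least*

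$$\min\Big\{p(F),\ 1+\sum_{i=1}^n\Big\lfloor\frac{|A_i|-1}{k}\Big\rfloor\Big\}.$$

**Theorem B** (Sun [12, Theorem 1.2]). *Suppose that $n\le k$ and $|A_i|\ge i$ for all $i$. The number of values of $f$ at the points of $A_1\times\cdots\times A_n$ with pairwise distinct coordinates is at least*

$$\min\Big\{p(F),\ 1+\sum_{i=1}^n\Big\lfloor\frac{|A_i|-i}{k}\Big\rfloor\Big\}.$$

Theorem A contains the Cauchy–Davenport theorem and a theorem of Felszeghy [5] on the solvability of equations over $\mathbb F_p$. Sun also gave examples attaining both bounds.

**Earlier proofs.** The simplest earlier proof that I know is Sun's. It applies Alon's Combinatorial Nullstellensatz [1] after computing a coefficient by the multinomial theorem. For Theorem B it also expands a Vandermonde determinant. The Nullstellensatz needs its own proof; short ones are due to Michałek [10] and Kouba [7].

Later extensions follow the same route. These include the work of Pan and Sun [11] on distinct variables, of Sun and Zhao [13, Theorem 5.2] on general polynomial restrictions, and of Kós and Rónyai [6, §3.3] on multisets.

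Some special or related cases have algebraic proofs without the Nullstellensatz. Das [4] treats Cauchy–Davenport and diagonal polynomials over finite fields, Luo [9, §2.1] treats Cauchy–Davenport, and Yang [14] treats restricted sums of two sets.

**What is new.** The theorems are Sun's, and the contribution here is their proof. Put

$$H_n=a_1x_1^k+\cdots+a_nx_n^k.$$

We observe that one long division turns a vanishing polynomial whose top-degree part is a power of $H_n$ into a vanishing polynomial whose top-degree part is a power of $H_{n-1}$. The problem therefore reproduces itself with one variable fewer, and no general nonvanishing theorem in several variables is needed. The same step, with one extra factor, handles distinct coordinates. No cited result is used in the proofs.

## 2. Proof of Theorem A

Put $q_i=\lfloor(|A_i|-1)/k\rfloor$ and $S_n=A_1\times\cdots\times A_n$.

**Claim.** *If $0\le m\le q_1+\cdots+q_n$ and $m<p(F)$, then no polynomial*

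$$Q=H_n^m+(\text{terms of total degree}<km)\tag{1}$$

*vanishes on all of $S_n$.*

The theorem follows at once: if $V=f(S_n)$, then $\prod_{v\in V}(f-v)$ vanishes on $S_n$ and has the form (1) with $m=|V|$.

*Proof of the Claim.* We use induction on $n$. For $n=1$, the polynomial $Q$ has degree $km<|A_1|$, so it cannot vanish on $A_1$.

Let $n>1$ and suppose that $Q$ vanishes on $S_n$. Write $y=x_n$ and $j=\min\{m,q_n\}$, so that $kj<|A_n|$. Let $R$ be the remainder of $Q$ on division by $\prod_{b\in A_n}(y-b)$, and let $C\in F[x_1,\dots,x_{n-1}]$ be the coefficient of $y^{kj}$ in $R$.

For each $s\in S_{n-1}$, the polynomial $R(s,y)$ vanishes on $A_n$ and has degree less than $|A_n|$, so it is zero. Hence $C$ vanishes on $S_{n-1}$.

Taking the remainder keeps each term of $Q$ with $y$-exponent less than $|A_n|$, and replaces every other term by terms of smaller total degree. Since $H_n^m=(H_{n-1}+a_ny^k)^m$, it follows that

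$$C=\binom mj a_n^j\,H_{n-1}^{m-j}+\big(\text{terms of total degree}<k(m-j)\big).\tag{2}$$

The scalar $\binom mj a_n^j$ is nonzero because $m<p(F)$. Also $0\le m-j\le q_1+\cdots+q_{n-1}$. So $C$, divided by this scalar, contradicts the induction hypothesis. ∎

## 3. Proof of Theorem B

Now let $n\le k$ and $q_i=\lfloor(|A_i|-i)/k\rfloor\ge0$, and let $S_n$ consist of the points of $A_1\times\cdots\times A_n$ with pairwise distinct coordinates. We show that the Claim holds with these meanings of $q_i$ and $S_n$. Theorem B then follows by taking $Q=\prod_{v\in f(S_n)}(f-v)$.

The case $n=1$ is unchanged. Let $n>1$ and suppose that a polynomial $Q$ of the form (1) vanishes on $S_n$. Again write $y=x_n$ and $j=\min\{m,q_n\}$, so that now $kj+n-1<|A_n|$. Put

$$W=(y-x_1)\cdots(y-x_{n-1}).$$

Then $WQ$ vanishes on all of $S_{n-1}\times A_n$. Let $R$ be its remainder on division by $\prod_{b\in A_n}(y-b)$, and let $C$ be the coefficient of $y^{kj+n-1}$ in $R$. The same root count shows that $C$ vanishes on $S_{n-1}$.

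As before, up to terms of degree less than $k(m-j)$, the polynomial $C$ is the coefficient of $y^{kj+n-1}$ in the top-degree part of $WQ$, namely

$$W\cdot(H_{n-1}+a_ny^k)^m.$$

The $y$-exponents in the second factor are multiples of $k$. Those in $W$ are $0,\dots,n-1$, which are distinct modulo $k$ because $n\le k$. So $y^{kj+n-1}$ arises only from the term $y^{n-1}$ of $W$ times the $y^{kj}$ term of the second factor. Thus (2) holds again and gives the same contradiction. ∎

## 4. The consequence for a single set

For completeness we deduce Sun's corollary [12, Corollary 1.4], essentially as he does.

**Corollary.** *Let $A\subseteq F$ have $kq+r$ elements, where $q\ge0$ and $0\le r<k$ are integers. Let $V$ be the set of values of $f$ at $n$-tuples of distinct elements of $A$. Then*

$$|V|\ge\begin{cases}\min\{p(F),\ n(q-1)+\min\{n,r\}+1\}&\text{if }n\le k,\\[2pt] \min\{p(F),\ |A|-n+1\}&\text{if }n\ge k.\end{cases}$$

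*Proof.* If $|A|<n$, the stated bound is at most $0$, so assume $|A|\ge n$.

For $n\le k$, apply Theorem B with every $A_i=A$. Here $\lfloor(|A|-i)/k\rfloor$ equals $q$ for $1\le i\le r$ and $q-1$ for $r<i\le k$. This gives the first bound, which equals the second when $n=k$.

For $n>k$, give $x_{k+1},\dots,x_n$ distinct values in $A$. Then apply the case of $k$ variables to the remaining $|A|-n+k$ elements. ∎

## 5. Comparison and credit

Sun's proofs begin by shrinking the sets $A_i$ to prescribed sizes and padding the auxiliary polynomial with a power of $f$. Neither step occurs above, but both could also be removed from his argument. The substantive savings are these.

| Task | Sun's proof | This proof |
|---|---|---|
| Nonvanishing | Combinatorial Nullstellensatz in $n$ variables | Counting roots in one variable |
| Coefficient | Multinomial expansion | One binomial coefficient |
| Distinct coordinates | Vandermonde determinant, expanded over permutations | The leading term $y^{n-1}$ of $W$ |

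The comparison is between complete proofs. Sun's deduction is short once the Nullstellensatz is granted. Section 2 is about as long as a short proof of the Nullstellensatz alone, and it replaces both that proof and the deduction.

The argument still belongs to the polynomial method, and its ingredients are classical. The product over the value set and the factors $x_i-x_j$ come from Alon, Nathanson and Ruzsa [2], and are used by Sun. Reduction modulo $\prod_{b\in A_n}(y-b)$ appears in Alon and Tarsi [3] and in Alon's proof of the Nullstellensatz [1]. Extracting a coefficient of the remainder is closely related to taking a divided difference; compare [6, §2.1] and the coefficient formula in [8]. The simplification comes from using (1) as the induction hypothesis, which identity (2) makes possible in both theorems.
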